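\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\im}{\operatorname{Im}}

\title{Integral solutions of the quantum Knizhnik--Zamolodchikov equations
of the eight-vertex model at generic level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum Knizhnik--Zamolodchikov equations with Baxter's eight-vertex
$R$-matrix are solved for any number $N$ of sites, with the step and the
anisotropy independent and generic. The equations contain no dynamical
variable. The solution is an explicit finite sum of elliptic hypergeometric
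integrals of type $A_{n-1}\times A_{n-1}$, $n=\lceil N/2\rceil$. Its translates
by the period lattice are shown to span all meromorphic solutions.
\end{abstract}

\section{Introduction}

A unitary solution $R(z)$ of the Yang--Baxter equation gives, besides commuting
transfer matrices, a compatible system of difference equations for a function
$\Psi(z_1,\dots,z_N)$ of the inhomogeneities. These are the quantum
Knizhnik--Zamolodchikov (qKZ) equations \cite{FR}
\begin{equation}\label{qkz}
\Psi(z+pe_j)=K_j(z)\Psi(z),\qquad j=1,\dots,N,
\end{equation}
where $e_j$ are the coordinate vectors and
\[
K_j(z)=R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j1}(z_j-z_1+p)\,
R_{jN}(z_j-z_N)\cdots R_{j,j+1}(z_j-z_{j+1}).
\]
If $R=1+\eta r+O(\eta^2)$ and $p=\kappa\eta$, the limit $\eta\to0$ is the KZ
equation
\begin{equation}\label{kz}
\kappa\,\partial_{z_j}\Psi=\sum_{i\ne j}r_{ji}(z_j-z_i)\Psi .
\end{equation}
Thus the ratio $p/\eta$ plays the role of the level.

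For rational $r$, solutions of (\ref{kz}) are integrals of off-shell Bethe
vectors \cite{B}. For the eight-vertex model \cite{Bax}, where (\ref{kz}) is
Etingof's elliptic equation \cite{E1}, this method meets an obstacle: the vacuum
vector depends on the $z_j$. Babujian, Lima-Santos and Poghossian \cite{BLP}
therefore modified (\ref{kz}) by a connection term and by a derivative in an
auxiliary variable. They solved the modified equation by integrals and showed
that it is gauge equivalent to the Knizhnik--Zamolodchikov--Bernard equation,
solved in \cite{FV}. Free field solutions of (\ref{kz}) itself at special levels
appear in \cite{HJKOS}.

At finite $\eta$ the situation is similar. Takebe \cite{T} absorbed the
$z$-dependence of the vacuum into a boundary operator. His Jackson integrals,
like the integrals of Felder, Tarasov and Varchenko \cite{FTV}, solve a system of
face type. The vertex system (\ref{qkz}) governs the correlation functions of the
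eight-vertex model \cite{JMN}. Integral formulas for these were found by
Lashkevich and Pugai \cite{LP} and by Quano \cite{Qu}, but there the step is tied
to $\eta$. For an independent step, Etingof \cite{E2} obtained elliptic difference
systems of this kind for twisted traces of intertwiners, which are defined by
power series. We know of no published integral representation for (\ref{qkz})
with arbitrary $N$ and independent $p$ and $\eta$.

Here we give one, in formulas (\ref{Psi}) and (\ref{f}). It improves on the result
of \cite{BLP} in three respects: the anisotropy is finite, the equation is
unmodified, and the solutions are complete. We do not try to cancel the
$z$-dependence of the vacuum. Instead we transport the vacuum by the operators
$K_j$ and obtain a basis of the whole space of states. This is a difference
analogue of the bases generated by transfer matrices in the separation of
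variables of Maillet and Niccoli \cite{MN}; see also \cite{NT} for separation of
variables in the eight-vertex model. The basis reduces (\ref{qkz}) to a scalar
system, in the spirit of the Matsuo--Cherednik correspondence \cite{MC}. We solve
the scalar system with the help of Rains' $A_n$ transformation \cite{R}.

Section 2 constructs the basis and its dual. Section 3 derives the scalar system.
The integral solution is given in Section 4 (Theorem \ref{main}), and its
completeness is proved in Section 5 (Theorem \ref{complete}).

\section{Vacuum vectors of the inhomogeneous eight-vertex model}

Let $\im\tau>0$, $\Lambda=\Z+\Z\tau$ and $\e(x)=e^{2\pi ix}$. Let
$\theta_a(x)=\theta_a(x|\tau)$ be the Jacobi theta functions with quasi-periods
$1,\tau$, and put $\theta=\theta_1$, $\ep=p/2$, $Z=\sum z_j$. We take $\im p>0$;
the case $\im p<0$ follows by changing the signs of $z,p,\eta$. Unless stated
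otherwise we assume that
\begin{equation}\label{gen}
1,\ \tau,\ p,\ \eta\quad\text{are linearly independent over }\Q .
\end{equation}
A generic point is one outside a countable union of hypersurfaces.

Baxter's $R$-matrix is
\begin{equation}\label{R}
R(z)=\frac{\theta(2\eta)}{2\theta(z+2\eta)}\sum_{a=1}^4
\frac{\theta_a(z+\eta)}{\theta_a(\eta)}\,\sigma^{(a)}\otimes\sigma^{(a)},
\qquad(\sigma^{(1)},\dots,\sigma^{(4)})=(1,\sigma^z,\sigma^y,\sigma^x).
\end{equation}
In the basis $b_{1,2}=\frac12(|{+-}\rangle\mp|{-+}\rangle)$,
$b_{3,4}=\frac12(|{++}\rangle\pm|{--}\rangle)$ it is diagonal:
\begin{equation}\label{eig}
R(z)b_a=\frac{\theta_a(z/2-\eta)}{\theta_a(z/2+\eta)}\,b_a .
\end{equation}
Indeed, both expressions are combinations of the
$\sigma^{(a)}\otimes\sigma^{(a)}$ with simple poles on $-2\eta+\Lambda$, both equal
the permutation $P$ at $z=0$, and both satisfy
\begin{equation}\label{per}
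R_{12}(z+1)=\sigma^z_1R_{12}(z)\sigma^z_1,\qquad
R_{12}(z+\tau)=\e(\eta)\,\sigma^x_1R_{12}(z)\sigma^x_1 .
\end{equation}
These properties determine the four coefficients. Clearly $R_{12}=R_{21}$ and
$R(z)R(-z)=1$.

Write $[\xi,\xi']=\det(\xi,\xi')$ on $\C^2$, and let $\langle\ ,\ \rangle$ be the
tensor power of this form on $V=(\C^2)^{\otimes N}$. The transpose with respect to
$\langle\ ,\ \rangle$ is denoted by $t$, and the transpose in a single factor by
$\dagger$. The latter changes the sign of the Pauli matrices, so (\ref{R}) gives
\begin{equation}\label{cross}
R(z)^t=R(z),\qquad \theta(z+2\eta)R(z)^\dagger=\theta(z)R(-z-2\eta).
\end{equation}

The local vacuum \cite{Bax,TF} is the even function
$\phi(x)=\theta_3(x|2\tau)|+\rangle+\theta_2(x|2\tau)|-\rangle$. It satisfies
$\phi(x+1)=\sigma^z\phi(x)$ and
$\phi(x+\tau)=e^{-\pi i(x+\tau/2)}\sigma^x\phi(x)$. The addition formulas read
\[
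\phi(x)\otimes\phi(y)=\sum_a\theta_a(\tfrac{x+y}2)\theta_a(\tfrac{x-y}2)\,b_a,
\qquad[\phi(x),\phi(y)]=\theta(\tfrac{x+y}2)\theta(\tfrac{x-y}2).
\]
With (\ref{eig}) they give Baxter's propagation rule
\begin{equation}\label{prop}
R(x-y-2\eta)\,\phi(x)\otimes\phi(y)=\phi(x-2\eta)\otimes\phi(y+2\eta).
\end{equation}
By (\ref{cross}) it has a crossed form. For any $\xi\in\C^2$ and $z=\pm(y-x)$,
\begin{equation}\label{xprop}
[\phi(x),R(z)\,\xi\otimes\phi(y)]_1=\frac{\theta(z)}{\theta(z+2\eta)}\,
[\phi(x\mp2\eta),\xi]\;\phi(y\pm2\eta),
\end{equation}
where the subscript shows the factor in which the bracket is taken.

Put $c_l=(2l-N-1)\eta$. For an ordering $w=(i_1,\dots,i_N)$ of the sites, let
$\Omega^w(z,u)$ and $\Ot^w(z,u)$ be the product vectors whose factors at the site
$i_l$ are $\phi(z_{i_l}-u-c_l)$ and $\phi(z_{i_l}-u+c_l)$ respectively. We omit
$w$ for the standard ordering. By (\ref{prop}),
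\begin{equation}\label{exch}
R_{ij}(z_i-z_j)\Omega^{\dots ij\dots}=\Omega^{\dots ji\dots},\qquad
R_{ij}(z_i-z_j)\Ot^{\dots ji\dots}=\Ot^{\dots ij\dots}.
\end{equation}

We use the standard consequence of the Yang--Baxter equation and unitarity that
the operators
\begin{equation}\label{weyl}
\Psi\mapsto K_j(z)^{-1}\Psi(z+pe_j),\qquad
\Psi\mapsto R_{i,i+1}(z_{i+1}-z_i)P_{i,i+1}\Psi(\dots,z_{i+1},z_i,\dots)
\end{equation}
generate an action of $\Z^N\rtimes S_N$. By (\ref{exch}), $\Omega$ is invariant
under $S_N$, and $\Ot$ is invariant under the contragredient action of $S_N$. For
$m\in\Z^N$ define $K_m$ by $K_{e_j}=K_j$ and
$K_{m+m'}(z)=K_m(z+pm')K_{m'}(z)$. The transported vacua are
\[
\Omega_m(z,u)=K_m(z)^{-1}\Omega(z+pm,u),\qquad
\Ot_m(z,u)=K_m(z)^t\,\Ot(z+pm,u).
\]
For $I\subset\{1,\dots,N\}$ let $\bar I$ be the complement,
$e_I=\sum_{i\in I}e_i$, $s_I=(-1)^{|I|}$, and
\begin{equation}\label{C}
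C_I(z,u)=\frac{(-1)^{|\bar I|}\,\theta\bigl(\ep+s_I(2|I|-N)\eta\bigr)}
{\prod_{l=0}^N\theta(\ep+(2l-N)\eta)\,\prod_{i=1}^N\theta(z_i-u+\ep)}
\prod_{i\in I,\,j\in\bar I}\frac{\theta(z_i-z_j+2\eta)}{\theta(z_i-z_j)} .
\end{equation}

\begin{lemma}\label{dual}
For generic $(z,u)$, the vectors $\Ot_{e_I}(z,u+s_I\eta)$ and
$C_I\,\Omega_{e_{\bar I}}(z,u-s_I\eta)$ form dual bases of $V$.
\end{lemma}

\begin{proof}
We compute $\langle\Ot_{e_I}(z,u_1),\Omega_{e_J}(z,u_2)\rangle$, where $J$ is the
complement of a second subset $I'$, $u_1=u+s_I\eta$ and $u_2=u-s_{I'}\eta$.
Removing the common elements from $I$ and $J$ only shifts $z$, so we may take them
disjoint. The set $A$ of remaining sites has $M$ elements, where $M$ is the size of
the symmetric difference of the original $I$ and $I'$. By the $S_N$ symmetry we may
suppose that $A,J,I$ are consecutive blocks, in this order.

For blocks $X,Y$ let $R_{X,Y}(z)$ be the product of the $R_{ij}(z_i-z_j)$,
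$i\in X$, $j\in Y$, which takes $\Omega^{XY}$ to $\Omega^{YX}$ by (\ref{exch}).
In $K_{e_I}$ and $K_{e_J}$ the $R$-matrices inside the shifted block cancel by
unitarity, leaving
\[
K_{e_I}(z)=R_{I,AJ}(z+pe_I),\qquad K_{e_J}(z)=R_{J,A}(z+pe_J)R_{J,I}(z).
\]
By (\ref{exch}) the pairing is
\begin{equation}\label{pair}
\bigl\langle\Ot^{IAJ}(z+pe_I,u_1),\ R_{J,I}(z)^{-1}\Omega^{JAI}(z+pe_J,u_2)\bigr\rangle .
\end{equation}
No operator acts on the sites of $A$. They contribute the factor
$\prod_{a=1}^M\theta\bigl(\frac{u_2-u_1}2+(2a-M-1)\eta\bigr)$. Since $u_2-u_1=0$
for odd $M$ and $u_2-u_1=\pm2\eta$ for even $M$, this vanishes whenever $M>0$.

Now let $M=0$ and $J=\{1,\dots,k\}$. Then (\ref{pair}) is the partition function of
a rectangle with vertices $R_{ji}(z_i-z_j)$. Each line $j\in J$ meets
$N,\dots,k+1$ in this order, and each line $i\in I$ meets $1,\dots,k$. We remove
the vertices one at a time by (\ref{xprop}). Each gives the factor
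$\theta(z_i-z_j)/\theta(z_i-z_j+2\eta)$.

If $s_I=1$, start from the corner $(j,i)=(1,k+1)$. When the vertex $(j,i)$ is
reached, line $j$ ends on $\phi(x)$ and line $i$ begins with $\phi(y)$, where
\[
x=z_j-u_1+c_{j+N-k}-2(i-k-1)\eta,\qquad y=z_i-u_2-c_i+2(j-1)\eta .
\]
Here $y-x=z_i-z_j$, so (\ref{xprop}) applies. The $N$ brackets left at the end give
$\prod_{l=1}^N\theta(z_l-u+\ep)$ times
\[
\prod_{j\le k}\theta(c_j-\eta-\ep)\prod_{i>k}\theta(\ep-\eta+c_{i-k})
=(-1)^k\prod_{0\le l\le N,\ l\ne N-k}\theta(\ep+(2l-N)\eta).
\]
If $s_I=-1$, start from the corner $(k,N)$. Now line $i$ ends on $\phi(x)$ and line
$j$ begins with $\phi(y)$, where
\[
x=z_i+p-u_1+c_{i-k}+2(k-j)\eta,\qquad y=z_j+p-u_2-c_j-2(N-i)\eta ,
\]
and $x-y=z_i-z_j$. The final brackets give $\prod_{l=1}^N\theta(z_l-u+\ep)$ times
\[
\prod_{j\le k}\theta(c_{j+N-k}+\eta-\ep)\prod_{i>k}\theta(\ep+\eta+c_i)
=(-1)^k\prod_{0\le l\le N,\ l\ne k}\theta(\ep+(2l-N)\eta).
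\]
In both cases the pairing equals $C_I^{-1}$.
\end{proof}

\section{Off-shell equation for the vacuum and the scalar system}

Let $W(v)=\prod_j\theta(v-z_j)$. Let $\Theta(z,u)$ be the $(N+1)$-dimensional space
of entire functions $g$ such that $g(v)/(\theta(v-u)W(v))$ is $\Lambda$-periodic.
For $g\in\Theta(z,u)$ and a function $f(z,u)$ put
\begin{equation}\label{D}
D_g^\pm f=\sum_{j=1}^N\frac{g(z_j\pm\eta)\,f(z\pm pe_j,u)}
{W'(z_j)\,\theta(z_j-u\pm(\eta+\ep))}
+\frac{g(u\mp\ep)\,f(z,u\mp2\eta)}{\theta'(0)\,W(u\mp(\eta+\ep))}.
\end{equation}
The scalar system is
\begin{equation}\label{scal}
D_g^+f+D_g^-f=0\qquad\text{for generic }(z,u)\text{ and all }g\in\Theta(z,u).
\end{equation}
The next lemma takes the place of the off-shell Bethe ansatz equation of
\cite{BLP}.

\begin{lemma}\label{offshell}
Equation (\ref{scal}) holds in $V$ if each value $f(z+pm,u')$ is replaced by
$\Ot_m(z,u')$.
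\end{lemma}

\begin{proof}
Put $a_i=z_i-u+c_i$. Applying (\ref{prop}) to those $R$-matrices in $K_{\pm e_j}^t$
which contain $p$, we find
\begin{align*}
\Ot_{e_j}={}&R_{j,j+1}(z_j-z_{j+1})\cdots R_{jN}(z_j-z_N)\\
&\times\bigotimes_{i<j}\phi(a_i+2\eta)\otimes\phi(z_j+p-u+c_1)\otimes\bigotimes_{i>j}\phi(a_i),\\
\Ot_{-e_j}={}&R_{j,j-1}(z_{j-1}-z_j)\cdots R_{j1}(z_1-z_j)\\
&\times\bigotimes_{i<j}\phi(a_i)\otimes\phi(z_j-p-u+c_N)\otimes\bigotimes_{i>j}\phi(a_i-2\eta).
\end{align*}
Let $\mathcal T(v)=R_{01}(v-z_1)\cdots R_{0N}(v-z_N)$ be the monodromy matrix. From
$R(0)=P$ and (\ref{prop}) we get
\begin{align*}
\mathcal T(z_j)\,\phi(z_j+p-u+c_1)\otimes\Ot&=\phi(z_j-u+c_1)\otimes\Ot_{e_j},\\
\mathcal T(z_j)^{-1}\phi(z_j-p-u+c_N)\otimes\Ot&=\phi(z_j-u+c_N)\otimes\Ot_{-e_j},\\
\mathcal T(v)\,\phi(v-u+c_{N+1})\otimes\Ot&=\phi(v-u+c_1)\otimes\Ot(z,u-2\eta),\\
\mathcal T(v)^{-1}\phi(v-u+c_0)\otimes\Ot&=\phi(v-u+c_N)\otimes\Ot(z,u+2\eta).
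\end{align*}
With $\beta=p-N\eta$, define the $V$-valued function
\begin{align*}
G(v)&=W(v+\eta)\bigl[\phi(v-u-\beta),\ \mathcal T(v-\eta)\,\phi(v-u+\beta)\otimes\Ot\bigr]_0\\
&=W(v-\eta)\bigl[\mathcal T(v+\eta)^{-1}\phi(v-u-\beta)\otimes\Ot,\ \phi(v-u+\beta)\bigr]_0 .
\end{align*}
The two expressions agree by (\ref{cross}). By (\ref{R}) and the quasi-periodicity
of $\phi$, the components of $G$ lie in $\Theta(z,u)$. The four relations above and
the evenness of $\phi$ give, with $\gamma=\theta(N\eta-\ep)\ne0$,
\begin{align*}
G(z_j\pm\eta)&=\gamma\,W(z_j\pm2\eta)\,\theta(z_j-u\pm(\eta-\ep))\,\Ot_{\pm e_j}(z,u),\\
G(u\mp\ep)&=\gamma\,\theta(\mp p)\,W(u\pm(\eta-\ep))\,\Ot(z,u\mp2\eta).
\end{align*}
The first expression for $G$ is used for the upper signs and the second for the
lower signs. The lemma now says that the residues of the elliptic function
\[
\frac{g(v)\,G(v)}{W(v-\eta)W(v+\eta)\,\theta(v-u-\ep)\theta(v-u+\ep)}
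\]
add up to zero.
\end{proof}

It follows that $\langle\Ot,\Psi\rangle$ satisfies (\ref{scal}) whenever $\Psi$
satisfies (\ref{qkz}). We need the converse.

\begin{lemma}\label{converse}
Let $f$ be a meromorphic solution of (\ref{scal}), and put
\begin{equation}\label{Psi}
\Psi(z,u)=\sum_{I\subset\{1,\dots,N\}}C_I(z,u)\,f(z+pe_I,u+s_I\eta)\;
\Omega_{e_{\bar I}}(z,u-s_I\eta).
\end{equation}
Then $\Psi(z+pe_j,u\pm2\eta)=K_j(z)\Psi(z,u)$ for both signs.
\end{lemma}

\begin{proof}
Fix a generic $(z,u)$ and put $u_r=u+\eta-2r\eta$. For $(m,r)\in\Z^{N+1}$ let
\[
F(m,r)=f(z+pm,u_r)-\langle\Ot_m(z,u_r),\Psi(z,u)\rangle .
\]
Call a lattice point even or odd according to the sum of its coordinates. By
Lemma \ref{dual}, $F$ vanishes at the even vertices of the cube $\{0,1\}^{N+1}$, and
this property characterizes $\Psi(z,u)$. The values of $F$ at the $2N+2$ neighbours
of any $(m,r)$ satisfy the relations (\ref{scal}) at the point
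$(z',u')=(z+pm,u_r)$. For the second term of $F$, this follows by applying
$K_m(z)^t$ to Lemma \ref{offshell} at that point.

Suppose that $F$ vanishes at one neighbour from each of the $N+1$ opposite pairs.
The other neighbours enter (\ref{D}) with nonzero multiples of the values of $g$ at
$N+1$ distinct points $z_j'\pm\eta$, $u'\pm\ep$. By (\ref{gen}), the sum of these
points differs from $\sum z_j'+u'$ modulo $\Lambda$. Hence no nonzero
$g\in\Theta(z',u')$ vanishes at all of them, and the values of $g$ there are
arbitrary. So $F$ vanishes at all the neighbours.

This applies to each odd vertex of a unit cube at whose even vertices $F$ vanishes.
Then $F$ also vanishes at the even vertices of every cube sharing a facet with it,
and by induction at all even points. Since
$\Ot_{m+e_j}(z,\cdot)=K_j(z)^t\,\Ot_m(z+pe_j,\cdot)$, the vanishing at the points
$(m+e_j,r\mp1)$ shows that $K_j(z)\Psi(z,u)$ has the property which characterizes
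$\Psi(z+pe_j,u\pm2\eta)$.
\end{proof}

\section{Quantum Knizhnik--Zamolodchikov equation and its integral solution}

We use the theta function and the elliptic gamma function \cite{Ru}
\[
\vartheta(x;\tau)=\prod_{a\ge0}(1-\e(x+a\tau))(1-\e(\tau-x+a\tau)),\qquad
\Gamma(x)=\prod_{a,b\ge0}\frac{1-\e(\tau+p-x+a\tau+bp)}{1-\e(x+a\tau+bp)} ,
\]
and write $\vartheta(x)=\vartheta(x;\tau)$. They satisfy
\[
\Gamma(x+p)=\vartheta(x)\Gamma(x),\quad \Gamma(x)\Gamma(\tau+p-x)=1,\quad
\vartheta(\tau-x)=\vartheta(x)=-\e(x)\vartheta(-x),
\]
and $\theta(x)$ is a constant multiple of $e^{\pi ix}\vartheta(-x)$. The functions
\[
\Delta(x)=\prod_{a\ne b}\frac1{\Gamma(x_a-x_b)}
=\prod_{a<b}\vartheta(x_a-x_b)\vartheta(x_b-x_a;p),\qquad
\frac1{\Gamma(\ep+y)\Gamma(\ep-y)}=\vartheta(\ep+y;p)
\]
are entire. Put $n=\lceil N/2\rceil$, $N'=2n-N\in\{0,1\}$ and
\[
\mu=\frac{\tau+p}2-\eta,\qquad \nu=\frac{\tau+p}2+\eta,\qquad
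\delta=n\mu+\ep+N'\eta,\qquad T=\frac{Z+N'u}2 .
\]
Our solution of the scalar system is
\begin{equation}\label{f}
f(z,u)=\int_{\sum t_a=T}dt\int_{\sum x_a=T-\delta}dx\;\Delta(t)\,Q(u,t)\,\Phi(t,x),
\qquad Q(u,t)=\prod_{a=1}^n\vartheta(\tfrac\tau2+u-t_a),
\end{equation}
where $t,x\in(\C/\Z)^n$ and
\begin{align}
\Phi(t,x)={}&\Delta(x)\prod_{a,b=1}^n\Gamma(\mu+x_a-t_b)\Gamma(\nu+x_a-t_b)\notag\\
&\times\prod_{a=1}^n\Bigl(\bigl[\Gamma(\nu+t_a-u)\Gamma(u-x_a)\bigr]^{N'}
\prod_{j=1}^N\Gamma(\mu+t_a-z_j)\Gamma(z_j-x_a)\Bigr).\label{Phi}
\end{align}
The integral is taken over a translate of the real torus of dimension $2n-2$, with
total mass one. As usual for such integrals, it is defined by analytic continuation
from the region where all the gamma functions displayed in (\ref{Phi}) have
arguments in the upper half plane. Lemma \ref{cont} below writes it as a finite sum
of integrals of holomorphic functions over compact tori.

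\begin{theorem}\label{main}
Under condition (\ref{gen}), the integral (\ref{f}) is a meromorphic function of
$(z,u)$. The vector (\ref{Psi}) built from it does not depend on $u$. It satisfies
the qKZ equations (\ref{qkz}) and the exchange relations
\[
\Psi(\dots,z_{i+1},z_i,\dots)=P_{i,i+1}R_{i,i+1}(z_i-z_{i+1})\Psi(z).
\]
\end{theorem}

For $N=2$ there is no integration. With $y=(z_1-z_2)/2$ one finds
\[
\Psi=\mathrm{const}\cdot\Gamma(\mu+y)\Gamma(\mu-y)\Gamma(\mu+\ep-y)\Gamma(\mu-\ep+y)\,b_4 .
\]
The shift $y\to y+\ep$ multiplies this by $\theta_4(y-\eta)/\theta_4(y+\eta)$, as
(\ref{eig}) requires. The proof for general $N$ has three steps.

\subsection*{Analytic continuation}

Let $\chi_1,\dots,\chi_M$ be integer linear forms on $\C^d$, and let $H$ be entire
and $\Z^d$-periodic. For $\im\alpha_j>0$ put
\[
\mathcal I(\alpha;H)=\int_{[0,1]^d}H(x)\prod_j\Gamma(\alpha_j+\chi_j(x))\,dx .
\]
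A \emph{relation} is a nonzero $k\in\Z_{\ge0}^M$ with $\sum k_j\chi_j=0$. It is
\emph{minimal} if its support is minimal and its entries have no common factor.

\begin{lemma}\label{cont}
$\mathcal I$ extends meromorphically to all $\alpha$, jointly in $\tau$, $p$ and any
holomorphic parameters of $H$. It is holomorphic wherever
$k\cdot\alpha\notin\Z-\Z_{\ge0}\tau-\Z_{\ge0}p$ for all minimal relations $k$.
\end{lemma}

\begin{proof}
Fix $L>0$. If a set $J$ of indices supports no relation, Gordan's theorem gives a
real vector $y_J$ with $\chi_j(y_J)>L$ for all $j\in J$. Take a ball $B$ containing
$0$ and all the $y_J$. For $\im x\in B$ and $\im\alpha_j>-L$, locally uniformly in
$\tau,p$, the integrand is a holomorphic function divided by finitely many factors
$1-X$, each with $X=\e(\alpha_j+\chi_j(x)+a\tau+bp)$ for some $j$ and $a,b\ge0$.

Suppose that the indices $j$ of these factors support a relation, and hence a
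minimal relation $k$. Choose one factor $1-X_j$ for each $j$ in its support. Then
\[
1-\prod_jX_j^{k_j}=1-\e(k\cdot\alpha+a\tau+bp),\qquad a,b\ge0,
\]
does not depend on $x$, and is a combination of the $1-X_j$ with coefficients
polynomial in the $X_j$. Multiplying and dividing by it, we write the integrand as
a sum of terms with fewer $x$-dependent denominators.

Repeat this until, in each term, the set $J$ of remaining indices supports no
relation. For $\im\alpha_j>0$ the contour of such a term can be moved to
$\im x=y_J$ without meeting a pole. The resulting integral is holomorphic for
$\im\alpha_j>-L$. Since $L$ is arbitrary, the lemma follows.
\end{proof}

Call $\alpha$ \emph{admissible} if $k\cdot\alpha\notin\Z+\Z p-\Z_{\ge0}\tau$ for all
minimal $k$. At admissible points the integral is linear in $H$. It is unchanged by
a complex translation or a change of sign of the variables, and by rewriting
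$\Gamma(y+p)$ as $\vartheta(y)\Gamma(y)$. Each of these rules is clear for large
$\im\alpha_j$ and persists by continuation. In particular, integrands whose gamma
arguments differ by multiples of $p$ may be added under the integral sign.

We need two kinds of integrals. Let $S(z,u;H)$ be (\ref{f}) with $\Delta(t)Q(u,t)$
replaced by an entire periodic function $H(t)$. For $1\le c\le n$, let $S_c(z,u;H)$
be the same integral with two changes: $\delta$ becomes $\delta-\ep$, and
$(\mu,\nu)$ becomes $(\mu-\ep,\nu+\ep)$ in the factors of $\Phi$ containing $t_c$.

These integrals are admissible for generic $(z,u)$. To see this, centre the
variables so that $\sum t_a=\sum x_a=0$. The coefficient of $\tau$ in $\alpha_j$ is
then $0$ in the first line of (\ref{Phi}) and $1/2$ in the second. If $k$ involves
the second line, then $k\cdot\alpha$ either depends on $(z,u)$, or is a rational
combination of $\tau,p,\eta$ in which $\tau$ has a positive coefficient. Both cases
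are harmless by (\ref{gen}). If $k$ involves only the forms $x_a-t_b$, it gives a
nonnegative matrix with all row and column sums equal. By Birkhoff's theorem and
minimality this is a permutation matrix. Thus
\begin{equation}\label{bar}
k\cdot\alpha\equiv(2j-N')\eta-\ep\pmod{\Z p}\qquad\text{for some }0\le j\le n,
\end{equation}
and this does not lie in $\Z+\Z p+\Z\tau$. In particular $f$ is meromorphic.

\subsection*{Reflection symmetry}

We use Rains' transformation \cite[Theorem 4.1]{R} with equal ranks on the two
sides. In additive notation, if $\sum_{i=1}^{2n}(\zeta_i-\rho_i)=n(\tau+p)$, then
\begin{multline}\label{rains}
\int_{\sum x_a=X}\Delta(x)\prod_{i,a}\Gamma(\zeta_i-x_a)\Gamma(x_a-\rho_i)\,dx\\
=\prod_{i,j}\Gamma(\zeta_i-\rho_j)\int_{\sum y_a=\sum\zeta_i-X}\Delta(y)
\prod_{i,a}\Gamma(y_a-\zeta_i)\Gamma(\tau+p+\rho_i-y_a)\,dy .
\end{multline}
Here $x,y\in(\C/\Z)^n$, and the contours are tori on which the displayed gamma
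functions under the integrals have arguments in the upper half plane.

\begin{lemma}\label{refl}
$S(z,u;H(t))=S(-z,-u;H(-t))$, and the same holds for each $S_c$. In particular
$f(z,u)=f(-z,-u)$.
\end{lemma}

\begin{proof}
Treat $\delta$ as a free parameter, and give each $t_b$ its own pair
$(\mu_b,\nu_b)$ with $\mu_b+\nu_b=\tau+p$. This family contains $S$ and the $S_c$.
By Lemma \ref{cont} it suffices to prove the identity on an open set of parameters.
Take $z,u$ near $0$, $\mu_b$ near $(\tau+p)/2$ and $\delta$ near $n(\tau+p)/4$. Then
no continuation is needed on either side.

Apply (\ref{rains}) to the integral over $x$. For $\zeta$ take $z$ if $N$ is even and
$(z,u)$ if $N$ is odd. For $\rho$ take the $2n$ numbers $t_b-\mu_b$, $t_b-\nu_b$. The
balancing condition holds because $\sum t_b=T$. The prefactor is
$\prod_{i,b}\Gamma(\mu_b+\zeta_i-t_b)\Gamma(\nu_b+\zeta_i-t_b)$. Half of it cancels
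the factors $\Gamma(\mu_b+t_b-z_j)$ and $\Gamma(\nu_b+t_b-u)^{N'}$ of $\Phi$. The
other half consists of the factors $\Gamma(\mu_b+z_j-t_b)$ and
$\Gamma(\nu_b+u-t_b)^{N'}$. The new inner integral is over $\sum y_a=T+\delta$, with
integrand
\[
\Delta(y)\prod_{i,a}\Gamma(y_a-\zeta_i)\prod_{a,b}\Gamma(\mu_b+t_b-y_a)\Gamma(\nu_b+t_b-y_a).
\]
Changing the signs of $t$ and $y$ gives the right side of the identity. The last
assertion holds because $\Delta$ and $\vartheta(\frac\tau2+\cdot)$ are even.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

We first show that $f$ satisfies (\ref{scal}). The argument combines a residue
identity, of the kind used for elliptic kernel functions \cite{KN}, with the duality
(\ref{rains}); compare \cite{NNR}. Put
\[
v_0=u-\eta-\ep,\qquad \Pi(v)=\prod_{a=1}^n\frac{\vartheta(v-x_a)}{\vartheta(v-t_a+\nu)},
\]
and let $\int'$ denote integration over $\sum t_a=T+\ep$, $\sum x_a=T+\ep-\delta$.
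Then
\begin{equation}\label{shifts}
f(z+pe_j,u)=\int'\Delta(t)Q\Phi\,\Pi(z_j),\qquad
f(z,u-2\eta)=\int'\Delta(t)Q\Phi\,\Pi(v_0),
\end{equation}
where $Q$ and $\Phi$ are taken at $(z,u)$. The first formula follows from the
difference equation for $\Gamma$. For the second, use Lemma \ref{refl} to replace
$f(z,u-2\eta)$ by $f(-z,2\eta-u)$, and substitute $(-x-\mu,-t-\mu)$ for the
variables $(t,x)$ of that integral. Since $\nu-\mu=2\eta$, the product
$\Delta(t)\Phi$ goes over into $\Delta(t)\Phi$ at $(z,u)$. By the choice of $\delta$,
the domain becomes that of $\int'$. The theta insertion becomes
$\prod_a\vartheta(v_0-x_a)=Q\,\Pi(v_0)$.

By (\ref{shifts}), $D_g^+f$ is the integral of $\Delta(t)Q\Phi$ times the sum of the
residues at $z_1,\dots,z_N,v_0$ of
\[
E(v)=\frac{g(v+\eta)\,\Pi(v)}{W(v)\,\theta(v-v_0)} .
\]
On the domain of $\int'$ we have $\sum(t_a-\nu-x_a)=\ep-N\eta$. Hence
$\Pi(v+\tau)=\e(N\eta-\ep)\Pi(v)$. The rest of $E$ has the inverse multiplier, so
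$E$ is elliptic. We may therefore take minus the residues at the remaining poles
$v=t_c-\nu$. To compute them write
\[
E(v)=\mathrm{const}\cdot\frac{e^{-\pi i((N+1)v-Z-u)}\,g(v+\eta)}
{\vartheta(v_0-v)\prod_j\vartheta(z_j-v)}\prod_a\frac{\vartheta(x_a-v)}{\vartheta(t_a-\nu-v)} .
\]
Here and below the constants depend only on $N,\tau,p,\eta$. In the residue at
$t_c-\nu$, the factor $\vartheta(v_0-v)$ cancels the $c$-th factor of $Q$. The other
theta functions combine with $\Delta(t)\Phi$ and make the replacements
\begin{gather*}
\Gamma(\mu+t_c-z_j)\to\Gamma(\mu-p+t_c-z_j),\qquad
\Gamma(\nu+x_a-t_c)\to\Gamma(\nu+p+x_a-t_c),\\
1/\Gamma(t_b-t_c)\to1/\Gamma(p+t_b-t_c)\qquad(b\ne c).
\end{gather*}
After the translation $t_c\to t_c+\ep$ we obtain
\begin{equation}\label{J}
D_g^+f(z,u)=\mathrm{const}\cdot\sum_{c=1}^nS_c(z,u;H_c),
\end{equation}
where
\begin{gather*}
H_c(t)=\hat g(t_c)\,\Delta\bigl((t_b)_{b\ne c}\bigr)\prod_{b\ne c}
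\frac{\vartheta(\frac\tau2+u-t_b)}{\Gamma(\ep+t_b-t_c)\Gamma(\ep+t_c-t_b)},\\
\hat g(v)=e^{-\pi i((N+1)v-Z-u)}\,g(v-\tfrac\tau2).
\end{gather*}
Each $H_c$ is entire and periodic. All these steps are therefore covered by the
rules stated after Lemma \ref{cont}.

Now replace $(z,u,g(v))$ by $(-z,-u,g(-v))$ in (\ref{J}). Since $f$ is even, the left
side becomes $(-1)^ND_g^-f(z,u)$ by (\ref{D}). On the right apply Lemma \ref{refl}.
All the factors of $H_c$ return to their original form, except that $\hat g(t_c)$
becomes
\[
e^{\pi i((N+1)t_c-Z-u)}\,g(t_c+\tfrac\tau2)=(-1)^{N+1}\hat g(t_c).
\]
This equality is the quasi-periodicity of $g$. Thus
$(-1)^ND_g^-f=(-1)^{N+1}D_g^+f$, which is (\ref{scal}).

By Lemma \ref{converse}, $\Psi(z,u)$ has period $4\eta$ in $u$. It also has period
$2$, because $f$, $C_I$ and $\phi$ do. If $\eta$ is real, it is irrational by
(\ref{gen}), and so $\partial_u\Psi=0$. For fixed $\tau,p$ the function
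$\partial_u\Psi$ is meromorphic in $(z,u,\eta)$ and vanishes on uncountably many
hyperplanes $\eta=\mathrm{const}$. Hence it vanishes identically, and
Lemma \ref{converse} becomes (\ref{qkz}).

Finally, Lemma \ref{dual} gives $\langle\Ot(z,u),\Psi(z)\rangle=f(z,u)$, and shows
that a solution of (\ref{qkz}) is determined by its pairing with $\Ot$. The
transpositions in (\ref{weyl}) take solutions to solutions, and act on this pairing
by permuting the $z_i$. Since $f$ is symmetric, they fix $\Psi$. \qed

\section{Completeness of the solutions}

By (\ref{per}), the operators
\[
(A_i\Psi)(z)=\sigma_i^z\Psi(z+e_i),\qquad
(B_i\Psi)(z)=\e\bigl(\eta(Z-Nz_i)/p\bigr)\,\sigma_i^x\Psi(z+\tau e_i)
\]
take solutions of (\ref{qkz}) to solutions. They commute up to constant factors. We
call the functions $\prod_iA_i^{a_i}B_i^{b_i}\Psi$, with $a_i,b_i\ge0$, the
\emph{translates} of $\Psi$. A \emph{fundamental system} is a set of $2^N$
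meromorphic solutions whose determinant is not identically zero. By Cramer's rule,
every meromorphic solution is a combination of them with coefficients $p$-periodic
in each $z_j$.

\begin{theorem}\label{complete}
\begin{enumerate}
\item[(a)] Under condition (\ref{gen}), the translates of any nonzero meromorphic
solution with $\sum(a_i+b_i)<2^N$ contain a fundamental system.
\item[(b)] Let $1,p,\eta$ be linearly independent over $\Q$. For all $\tau$ outside a
countable set, (\ref{gen}) holds and the solution of Theorem \ref{main} is nonzero.
Its translates then give all meromorphic solutions of (\ref{qkz}).
\item[(c)] For arbitrary $\eta$ and $\im\tau,\im p>0$, with $R$ given by (\ref{eig}),
there is a fundamental system consisting of limits, from nearby parameters, of
combinations of these translates with $p$-periodic coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $U$ be the span of all translates over the field of meromorphic functions,
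and let $k=\dim U>0$. The spans of the translates of degree at most $0,1,2,\dots$
increase strictly until they reach $U$. So it suffices to prove $k=2^N$.

Let $\omega(z)\in\bigwedge^kV$ be the Pl\"ucker vector of $U$, normalized so that one
coordinate is $1$. Since $U$ is invariant under $A_i$ and $B_i$, the vector $\omega$
is $2\Lambda$-periodic in each variable. Since $U$ is spanned by solutions,
\[
K_i(z)^{\wedge k}\,\omega(z)=h(z)\,\omega(z+pe_i)
\]
for a nonzero meromorphic function $h$. Fix generic $z_j$, $j\ne i$, and regard
everything as a function of $z_i$. By (\ref{per}), $h$ has period $2$ and is
multiplied by $\e(2k(N-1)\eta)$ under the shift by $2\tau$. By Abel's theorem, the
sum of its divisor on $\C/2\Lambda$ lies in $\Z\eta+\Lambda$.

The vector $\omega$ has no zeros. Let $D$ be its polar divisor, of degree $d$. The
matrices $K_i^{\pm1}$ are regular outside the points $z_j'\pm2\eta+\Lambda$, where
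$z_j'=z_j$ for $j>i$ and $z_j'=z_j-p$ for $j<i$. So the divisor of $h$ is the
translate of $D$ by $-p$, minus $D$, plus a divisor supported at those points. It
follows that
\[
-dp+\sum_{j\ne i}n_jz_j'\in\Z\eta+\Lambda\qquad\text{for some }n_j\in\Z .
\]
As the $z_j$ are generic, all $n_j$ vanish, and then $d=0$ by (\ref{gen}). Thus
$\omega$ does not depend on any $z_i$, and $U$ comes from a constant subspace of $V$.
This subspace is invariant under all $\sigma_i^x$ and $\sigma_i^z$, so it is $V$.

(b) Put $q=\e(p)$ and $w_j=\e((2j-N')\eta-\ep)$, and use the standard
$q$-Pochhammer symbols. We claim that, for fixed $z$ and $u$,
\begin{equation}\label{lim}
\lim_{\im\tau\to\infty}f(z,u)=
\frac{(n!)^2\,(q;q)_\infty^{2-2n}}{(w_0;q)_\infty(w_n;q)_\infty\prod_{j=1}^{n-1}(1-w_j)}\ne0 .
\end{equation}
In centred variables, $Q$ and the second line of (\ref{Phi}) tend to $1$ uniformly on
any set where the imaginary parts are bounded. The arguments in the first line do
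not depend on $\tau$. For large $\im\tau$, the reduction in Lemma \ref{cont} can
therefore be made with the first line alone, with coefficients and contours
independent of $\tau$. The coefficients are finite by (\ref{bar}), and we may pass to
the limit under the integrals. The limit is the continuation to
$a=\e(\mu-\delta/n)$, $b=\e(\nu-\delta/n)$ of
\begin{equation}\label{qint}
\iint\frac{\prod_{i\ne j}(X_i/X_j;q)_\infty(Y_i/Y_j;q)_\infty}
{\prod_{i,j}(aX_iY_j;q)_\infty(bX_iY_j;q)_\infty},\qquad |a|,|b|<1,
\end{equation}
where $X$ and $Y$ run over the maximal torus of $SU(n)$.

Let $P_\lambda(X)$ be the Macdonald polynomials with parameters $(q,0)$, and put
$m_i=\lambda_i-\lambda_{i+1}$, $m_n=\lambda_n$. Their Cauchy identity and
orthogonality relations \cite[VI.4, VI.6, VI.9]{Mac} give
\begin{gather*}
\prod_{i,j}\frac1{(aX_iY_j;q)_\infty}=\sum_\lambda
\frac{a^{|\lambda|}P_\lambda(X)P_\lambda(Y)}{\prod_{i=1}^n(q;q)_{m_i}},\\
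\int P_\lambda(X)P_{\lambda'}(X)\prod_{i\ne j}(X_i/X_j;q)_\infty
=\frac{n!}{(q;q)_\infty^{n-1}}\prod_{i=1}^{n-1}\delta_{m_i,m'_{n-i}}(q;q)_{m_i},
\end{gather*}
where $\lambda'$ is a second partition, with differences $m_i'$. We have used that on
the torus of $SU(n)$ the polynomial $P_\lambda$ depends only on $m_1,\dots,m_{n-1}$,
and that $X\to X^{-1}$ reverses their order. Hence (\ref{qint}) equals
\[
\frac{(n!)^2}{(q;q)_\infty^{2n-2}}\sum_{m_n,m_n'}
\frac{a^{nm_n}\,b^{nm_n'}}{(q;q)_{m_n}(q;q)_{m_n'}}
\prod_{i=1}^{n-1}\sum_{m_i}(a^ib^{n-i})^{m_i}.
\]
Summing the series and using $a^{n-j}b^j=w_j$ proves (\ref{lim}). So $f$ is a nonzero
meromorphic function of $(z,u,\tau)$, and it can vanish identically on at most
countably many hyperplanes $\tau=\mathrm{const}$. Condition (\ref{gen}) also excludes
only countably many $\tau$. Since $f=\langle\Ot,\Psi\rangle$, (b) follows from (a).

(c) Take a disc with coordinate $\xi$ in a complex line of parameters. Choose it so
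that $\xi=0$ is the given point $(\tau_0,p_0,\eta_0)$ and so that it contains a point
covered by (b). Suitable translates form a matrix $Y(z,\xi)$ of solutions,
meromorphic in $(z,\xi)$, with $\det Y\not\equiv0$. Multiply the columns by powers of
$\xi$ to remove poles along $\xi=0$. Their restrictions to $\xi=0$ are then solutions
at the given point.

If these restrictions are dependent over the meromorphic functions, take a shortest
linear relation, with one coefficient equal to $1$. By (\ref{qkz}) and minimality its
coefficients $h_l(z)$ are $p_0$-periodic. Replace the column with coefficient $1$ by
$\xi^{-1}\sum_lh_l(p_0z/p)Y_l(z,\xi)$. This is again a solution without a pole along
$\xi=0$, and the order of $\det Y$ along $\xi=0$ has dropped by one. That order is
nonnegative, so the process stops at a fundamental system.
\end{proof}

\section{Conclusion}

The qKZ equations of the eight-vertex model have been solved in their vertex form,
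for any number of spins $1/2$ and for generic step and anisotropy. One scalar
integral (\ref{f}) determines the solution through the finite sum (\ref{Psi}), and
translation by periods gives all other solutions. The parameter $u$ of the vacuum
drops out of the answer, so no auxiliary variable remains in the equation.

At the remaining parameter values with $\im p\ne0$, including rational levels, the
solutions are obtained only as the limits of Theorem \ref{complete}(c), and we have
not put them in closed form. We have also not taken the quasiclassical limit of the
integrals, nor treated higher spin or higher rank.

\begin{thebibliography}{99}
\bibitem{FR} I.~Frenkel, N.~Reshetikhin, Commun. Math. Phys. 146 (1992) 1.
\bibitem{B} H.~Babujian, J. Phys. A 26 (1993) 6981.
\bibitem{Bax} R.~J.~Baxter, Ann. Phys. 70 (1972) 193; 76 (1973) 1, 25, 48.
\bibitem{E1} P.~Etingof, \emph{Representations of affine Lie algebras, elliptic
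$r$-matrix systems, and special functions}, hep-th/9303018.
\bibitem{BLP} H.~Babujian, A.~Lima-Santos, R.~H.~Poghossian,
\emph{Knizhnik--Zamolodchikov--Bernard equations connected with the eight-vertex
model}, solv-int/9804015.
\bibitem{FV} G.~Felder, A.~Varchenko, \emph{Integral representation of solutions of
the elliptic Knizhnik--Zamolodchikov--Bernard equations}, hep-th/9502165.
\bibitem{HJKOS} Y.~Hara, M.~Jimbo, H.~Konno, S.~Odake, J.~Shiraishi, \emph{On
Lepowsky--Wilson's $\mathcal Z$-algebra}, math/0005203.
\bibitem{T} T.~Takebe, \emph{A system of difference equations with elliptic
coefficients and Bethe vectors}, q-alg/9604002.
\bibitem{FTV} G.~Felder, V.~Tarasov, A.~Varchenko, \emph{Solutions of the elliptic
qKZB equations and Bethe ansatz I}, q-alg/9606005.
\bibitem{JMN} M.~Jimbo, T.~Miwa, A.~Nakayashiki, J. Phys. A 26 (1993) 2199.
\bibitem{LP} M.~Lashkevich, Ya.~Pugai, \emph{Free field construction for correlation
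functions of the eight-vertex model}, hep-th/9710099.
\bibitem{Qu} Y.-H.~Quano, \emph{Bootstrap equations and correlation functions for the
Heisenberg XYZ antiferromagnet}, hep-th/0206224.
\bibitem{E2} P.~Etingof, \emph{Difference equations with elliptic coefficients and
quantum affine algebras}, hep-th/9312057.
\bibitem{MN} J.~M.~Maillet, G.~Niccoli, J. Math. Phys. 59 (2018) 091417.
\bibitem{NT} G.~Niccoli, V.~Terras, \emph{The 8-vertex model with quasi-periodic
boundary conditions}, arXiv:1508.03230.
\bibitem{MC} A.~Matsuo, Invent. Math. 110 (1992) 95; I.~Cherednik, Adv. Math. 106
(1994) 65.
\bibitem{R} E.~M.~Rains, \emph{Transformations of elliptic hypergeometric integrals},
Ann. of Math. 171 (2010) 169.
\bibitem{TF} L.~A.~Takhtajan, L.~D.~Faddeev, Russian Math. Surveys 34:5 (1979) 11.
\bibitem{Ru} S.~N.~M.~Ruijsenaars, J. Math. Phys. 38 (1997) 1069.
\bibitem{KN} Y.~Kajihara, M.~Noumi, Indag. Math. 14 (2003) 395.
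\bibitem{NNR} B.~Nazzal, A.~Nedelin, S.~S.~Razamat, \emph{Minimal $(D,D)$ conformal
matter and generalizations of the van Diejen model}, arXiv:2106.08335.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.
\end{thebibliography}

\end{document}
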